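\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\mitl}{\mathsf{MITL}}
\newcommand{\mtl}{\mathsf{MTL}}
\newcommand{\tptl}{\mathsf{TPTL}}
\newcommand{\ltl}{\mathsf{LTL}}
\newcommand{\until}{\mathsf{U}}
\newcommand{\since}{\mathsf{S}}
\newcommand{\fut}{\mathsf{F}}
\newcommand{\glob}{\mathsf{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\yes}{\mathsf{yes}}
\newcommand{\no}{\mathsf{no}}
\newcommand{\hd}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}
\title{How Far Non-Punctuality Generalizes: A Decidability Dichotomy for Timed Temporal Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Metric Interval Temporal Logic (MITL) remains decidable when it is extended with counting, Pnueli modalities or non-adjacent freeze quantifiers. We classify its extensions by \emph{arbitrary} modalities that are definable in monadic second-order logic over a bounded time window, where a formula may choose the unit intervals that a modality inspects. Every such extension is either decidable, in elementary time if it has finitely many modalities, or undecidable over finite words and $\Sigma^1_1$-hard over infinite words. It is decidable exactly when all its satisfiable formulae have models of bounded variability. For non-punctual modalities, which cannot single out an exact distance, the boundary is given by one effectively testable identity. Hence there is a largest decidable non-punctual extension. If the modalities are moreover first-order, then the extension is decidable if and only if it translates to timed automata.
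\end{abstract}

\section{Introduction}
Metric Temporal Logic ($\mtl$) and Timed Propositional Temporal Logic ($\tptl$) add timing constraints to $\ltl$. The first attaches intervals to $\until$ and $\since$, and the second freezes timestamps in variables. Over dense time both are undecidable \cite{AH93,AH94}. The usual proof stores a machine configuration in each unit of time and copies it to the next unit with a punctual formula such as $\glob(a\to\fut_{[1,1]}a)$. Banning punctual intervals gives the decidable logic $\mitl$ \cite{AFH96}.

Since then, $\mitl$ has been enlarged one construct at a time, by automata modalities \cite{Wilke,Ho19}, by counting and Pnueli modalities \cite{HR06}, and by restricted freeze quantifiers. Krishna, Madnani, Mazo and Pandya \cite{KMMP21} observed that banning punctual intervals does not suffice in one-variable $\tptl$, since $[0,1]$ and $[1,\infty)$ can be intersected. They restored decidability by also banning adjacent intervals. All these results give \emph{sufficient} conditions, and all ultimately rest on timed automata. They do not say where the process must stop, or whether a logic can be decidable for some quite different reason.

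\hd{Contributions.} We cut time into unit \emph{slots}. A \emph{slot modality} is any monadic second-order (MSO) formula about finitely many slots laid on top of one another. Every modality that is definable from order and integer distances within a bounded window has this form, whatever its number of variables. The logic $\mitl[\B]$ adds a set $\B$ of slot modalities to $\mitl$. A formula chooses the slots that a modality reads, just as it chooses the interval of $\until_I$.

Our first contribution is a dichotomy for all sets $\B$ (Theorem~\ref{thm:dich}). Either every satisfiable formula has a model with boundedly many events per slot, and satisfiability is decidable, or the logic can copy arbitrary words from slot to slot, and satisfiability is highly undecidable.

Our second contribution locates the boundary for \emph{non-punctual} modalities. These include all bounded modalities written with constraints $\tau(y)-\tau(x)<d$ and their negations. A set of non-punctual modalities gives a decidable logic if and only if each member satisfies one identity in its syntactic monoid (Theorem~\ref{thm:largest}). So decidability can itself be decided, and the decidable non-punctual logics have a largest element. Even for punctual modalities the identity implies decidability. It holds for the Pnueli modalities and for bounded non-adjacent 1-$\tptl$ (Theorem~\ref{thm:ex}).

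Our third contribution explains why timed automata keep appearing. A logic with first-order non-punctual modalities is decidable if and only if all its formulae translate to timed automata (Theorem~\ref{thm:ta}). Neither hypothesis can be dropped.

The free choice of slots, which includes reading the same slot twice, is a closure assumption on the logic. Our decision procedure also applies without it, but our converse results use it. It is harmless for modalities that timed automata can evaluate (Theorem~\ref{thm:ex}).

\hd{Related Work and Discussion.} The closest work is \cite{KMMP21}, its extension to logics with quantifiers \cite{KMMP23}, and the work on unilateral $\tptl$ \cite{KMMaP23}. Ho et al.\ \cite{HKMMP25} showed that unilateral $\tptl$, Q2MLO and $\mitl$ with Pnueli modalities are equally expressive. These papers study particular logics, whereas we classify all the logics in a family.

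Several of our tools are borrowed. Stacking unit intervals is due to Ouaknine, Rabinovich and Worrell \cite{ORW09}. Wilke \cite{Wilke} showed that \emph{assuming} bounded variability gives decidability. Lemma~\ref{lem:force} is a limitedness argument in the tradition of Hashiguchi and Simon \cite{Has82,Sim94}, and Lemma~\ref{lem:pieces} follows the use of factorization forests by Pin and Weil \cite{PW97}. One-way copying as a channel with insertion errors comes from \cite{OW07}. That paper also proves future-only $\mtl$ decidable over finite words. This is consistent with our dichotomy, because a slot modality can be pointed at the past as well.

\section{Preliminaries}
A timed word over a finite set $\Sigma$ of propositions is a sequence $(\sigma_1,\tau_1)(\sigma_2,\tau_2)\dots$ of \emph{events} with $\sigma_i\subseteq\Sigma$ and $0=\tau_1<\tau_2<\dots$. It is finite, or infinite with unbounded timestamps. \emph{Slot} $n$ is the interval $[n,n+1)$. The \emph{phase} of an event is the fractional part of its timestamp. The \emph{variability} of a word is the supremum of the number of events in a slot.

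\hd{Metric Interval Temporal Logic.} Formulae are given by
$\varphi::=p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\varphi\,\until_I\,\varphi\mid\varphi\,\since_I\,\varphi$,
where $I$ is a non-singular interval with endpoints in $\mathbb N\cup\{\infty\}$. We use the strict pointwise semantics. Thus $\varphi\,\until_I\,\psi$ holds at $i$ if some $j>i$ with $\tau_j-\tau_i\in I$ satisfies $\psi$, and $\varphi$ holds strictly between $i$ and $j$. The modality $\since_I$ is symmetric. We write $\fut_I\varphi$ for $\top\,\until_I\,\varphi$, and $\glob\varphi$ for ``now and always $\varphi$''. A model satisfies the formula at its first event.

\hd{Timed Automata.} We use the automata of \cite{AD94}, with guards that compare clocks to integers, and with final locations or B\"uchi conditions. Where stated, they may have silent transitions. Transitions are taken at strictly increasing times, finitely many in each slot.

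\begin{theorem}[\cite{AD94,AFH96,MightyPPL}]\label{thm:known}
Emptiness of timed automata is decidable in polynomial space. Every $\mitl$ formula can be translated in elementary time into a timed automaton that accepts its models. Both statements hold for finite and for infinite words.
\end{theorem}

\begin{lemma}\label{lem:pins}
Consider a run of a timed automaton with $q$ clocks and largest constant $c$. There is a set of times, called \emph{pins}, which contains the integers, has at most $q(c+2)+1$ elements per slot, and has the following property. Replace the transitions strictly between two consecutive pins by any path with the same end locations and the same set of transitions, taken at any increasing times between these pins. The result is again a run, with the same pins.
\end{lemma}
\begin{proof}
Pin the integers, the first and last reset of each clock in each slot, and the times $1,\dots,c$ units after each such last reset. Time $0$ counts as a reset. Fix a gap between consecutive pins. A clock that has already been reset in the current slot has a value in $(0,1)$ at every transition in the gap. Any other clock is not reset in the gap and crosses no integer $\le c$ there. So every guard has a constant truth value in the gap. A clock that is reset in the gap is reset again at a later pin of the same slot. Hence the rest of the run is unaffected.\qed
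\end{proof}

\hd{Finite Monoids.} In a finite monoid $M$, let $x^\omega$ be the idempotent power of $x$. We use two standard facts \cite{Pin86}. First, if $e$ is idempotent and $x\in eMe$, then $e\in MxM$ if and only if $x^\omega=e$. Second, the syntactic monoid of a first-order definable language is \emph{aperiodic}: it satisfies $x^\omega x=x^\omega$. Throughout, $N\ge1$ denotes an integer with $x^N=x^\omega$ in all the monoids at hand.

We also use Simon's factorization forest theorem \cite{Sim90}. Let $h$ be a morphism from nonempty words to a finite semigroup $H$. Then every nonempty word has a factorization tree of height at most $9|H|$ whose leaves are letters, and in which the children of any node with more than two children all have the same idempotent image under $h$.

\section{Introducing Slot Modalities and $\mitl[\B]$}
A \emph{slot modality} is an MSO formula $\theta(x;\bar X_0;\dots;\bar X_k)$ over a linear order. It has one free first-order variable, and its free set variables are divided into \emph{rows} $0,\dots,k$. For a set $\B$ of slot modalities, $\mitl[\B]$ extends $\mitl$ with the formulae
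\[
\theta_{d_1,\dots,d_k}(\bar\varphi_0;\dots;\bar\varphi_k),\qquad \theta\in\B,\quad d_1,\dots,d_k\in\mathbb Z,
\]
which have one argument for each set variable. The $d_j$ are the \emph{offsets}, and $d_0=0$.

Consider an event of phase $t$ in slot $n$. A variable of row $j$ with argument $\varphi$ denotes the set of phases of those events of slot $n+d_j$ that satisfy $\varphi$. The formula holds if $\theta$ is true with $x=t$ in the finite order formed by $t$ and all these sets. A modality can be made to see every event by giving it the argument $\top$.

This covers every MSO formula over events, with order and integer distance constraints, whose quantifiers range over a bounded window around $x$. Take one row for each slot that the window can meet, and represent an event by its row and its phase. A distance constraint then becomes a comparison of rows and of phases \cite{ORW09}. Here are three further examples, each with two rows.
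\begin{itemize}
\item $\mathsf{First}$ has variables $X,X'$ in row 1. It says that the first point of $X$ at or after $x$ belongs to $X'$.
\item $\mathsf{Clash}$ has variables $X_0$ and $X_1$ in rows 0 and 1. It says that $X_0\cap X_1\neq\emptyset$.
\item $\mathsf{Parity}$ has the same variables as $\mathsf{Clash}$. It says that the number of pairs $(y,z)\in X_0\times X_1$ with $y\le z$ is even.
\end{itemize}

\hd{Column Words.} Add two variables $\yes$ and $\no$ to row 0 of $\theta$. A \emph{column word} is a word whose letters are nonempty sets of variables. It lists, in order of phase, the variables that hold at each phase. Let $G_\theta$ be the set of column words in which $\theta$ is true at every position containing $\yes$ and false at every position containing $\no$. Here $\theta$ is evaluated as above, so it does not see the two marks. The language $G_\theta$ is regular. Let $\mu_\theta$ be its syntactic morphism.

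For a set $S$ of rows with complement $\bar S$, the projection $u|S$ keeps only the variables of the rows in $S$ and deletes the letters that become empty. We write $u|j$ for $u|\{j\}$. A column word is \emph{plain} if each letter lies within one row.

\begin{definition}
A modality $\theta$ is \emph{non-punctual} if its rows can be listed as $j_0,\dots,j_k$ so that $\mu_\theta(c)=\mu_\theta(c|j_0)\cdots\mu_\theta(c|j_k)$ for every letter $c$.
\end{definition}
In words, an exact coincidence of phases is treated as a particular near miss. $\mathsf{First}$ and $\mathsf{Parity}$ are non-punctual, and $\mathsf{Clash}$ is not. Every bounded modality whose distance constraints, including those that delimit the window, have the form $\tau(y)-\tau(z)<d$ with $d\ge1$ is non-punctual: list the earlier slots first.

\begin{definition}
A modality $\theta$ is \emph{drift-blind} if for every column word $u$ and every set $S$ of rows,
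\begin{equation}\label{eq:id}
\bigl(e\;\mu_\theta(u|S)^\omega\;\mu_\theta(u|\bar S)^\omega\;e\bigr)^\omega=e,
\qquad\text{where } e=\mu_\theta(u)^\omega .
\end{equation}
\end{definition}
In words, inside a long repetition some rows may run ahead of the others, and the modality does not notice, except by counting modulo a constant. The property is decidable, because the triples $(\mu_\theta(u),\mu_\theta(u|S),\mu_\theta(u|\bar S))$ form a finite monoid generated by the triples of the letters.

$\mathsf{First}$ is not drift-blind. For $u=\{\yes\}\{X,X'\}\{\no\}\{X\}$, every power of $u$ is in $G_{\mathsf{First}}$, but no word with the factor $u|0=\{\yes\}\{\no\}$ is.

\begin{theorem}\label{thm:ex}
The following modalities are drift-blind.
\begin{enumerate}
\item Any $\theta$ that has a \emph{tester}. This is a timed automaton accepting exactly the words in which a given proposition marks the events that satisfy $\theta_{\bar d}(\bar p_0;\dots;\bar p_k)$, for some pairwise distinct offsets and for propositions that are distinct within each row. The bounded $\mitl$ and Pnueli modalities have testers \cite{MightyPPL}.
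\item Any non-adjacent 1-$\tptl$ formula $x.\varphi$, evaluated on the slots within a fixed distance of the current one. Here $\varphi$ is freeze-free, is in negation normal form, and has constraints $T-x\in I$ in which no nonzero integer occurs both as a lower and as an upper endpoint.
\item $\mathsf{Clash}$ and $\mathsf{Parity}$.
\end{enumerate}
\end{theorem}
\begin{proof}
For 1 and 2 we show the following. There is a $q$ such that in each column word one can select at most $q$ positions, so that interleaving the rows anew within a factor without selected positions preserves membership in $G_\theta$.

This implies (\ref{eq:id}). The word $z=(u^N(u|S)^N(u|\bar S)^Nu^N)^N$ has the same row projections as $u^{3N^2}$. For any context $\alpha,\beta$, one of the $q+1$ blocks of $\alpha(u^{3N^2})^{q+1}\beta$ has no selected position and can be replaced by $z$. Hence $\alpha z\beta\in G_\theta$ iff $\alpha u^N\beta\in G_\theta$.

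For 1, realize the column word in a timed word, mark it correctly, and take an accepting run of the tester. Select the positions at or next to the phases of the pins in the $k+1$ relevant slots. A new interleaving only moves events between pins. By Lemma~\ref{lem:pins} the word is still accepted, so the marks are still correct.

For 2, the phase of $x$ \emph{cuts} each row into the events of smaller, equal and larger phase. The possible cuts of a row are linearly ordered. In the row at offset $d\ne0$, only constraints with endpoint $d$ depend on the cut. By non-adjacency, the truth of $\varphi$ is monotone in this cut. It also depends only on the first-order types, of a fixed rank, of the rows with their cuts. By monotonicity, $\varphi$ holds iff there is an accepting tuple of types such that row 0 has its type, and each other row attains its type at a cut no more favourable than the actual one. For each row and type, select the events bordering the least favourable cut of that type. A new interleaving preserves each row and the position of $x$ relative to these events, and therefore the truth of $\varphi$.

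For 3, the presence of $\yes$, of $\no$, or of a letter containing both $X_0$ and $X_1$ is recorded by a morphism into $\{1,0\}$. These morphisms satisfy (\ref{eq:id}). The parity condition is recognized by the group $\mathbb Z_2^3$ with $(a,b,p)(a',b',p')=(a+a',b+b',p+p'+ab')$, and every morphism into a group satisfies (\ref{eq:id}). The identity passes to products and quotients.\qed
\end{proof}

\section{Pair Word Abstraction}
We now isolate the interaction of one slot with its surroundings. Let $\Gamma$ and $\Delta$ be disjoint finite sets. Think of $\Delta$ as the propositions of the slot, and of $\Gamma$ as those of the nearby slots. A \emph{pair word} is a word $w$ over the nonempty subsets of $\Gamma\cup\Delta$. Its projections $w|\Gamma$ and $w|\Delta$ are defined as before, and its \emph{weight} is the length of $w|\Delta$.

An \emph{instance} $\iota$ of $\theta$ assigns to each row one of the two \emph{sides} $\Gamma,\Delta$, and to each variable of that row (including $\yes$ and $\no$) a subset of that side. It maps a letter to the set of variables whose subsets meet it, and deletes empty results. So $\iota$ is a morphism from pair words to column words. A \emph{test} of $\B$ is a morphism
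\[
\mu(w)=\bigl(\mu_{\theta_1}(\iota_1w),\ \dots,\ \mu_{\theta_s}(\iota_sw),\ \eta(w|\Delta)\bigr),
\]
where each $\iota_i$ is an instance of some $\theta_i\in\B$, and $\eta$ is any morphism into a finite monoid.

A test is \emph{limited by} $b$ if for every pair word $w$ there is a $w'$ of weight at most $b$ with $w'|\Gamma=w|\Gamma$ and $\mu(w')=\mu(w)$. We call $\B$ \emph{tame} if each of its tests is limited by some number.

A nonempty word $v$ over nonempty subsets of $\Gamma$, together with a value $m$, is a \emph{forcing pair} for $\mu$ if the following hold for every $K\ge1$.
\begin{itemize}
\item[(F1)] Some pair word $w$ has $w|\Gamma=v^K$ and $\mu(w)=m$.
\item[(F2)] In every such $w$, each of the $K$ copies of $v$ has a letter meeting $\Delta$ between its first and last letter, inclusive.
\end{itemize}
A test with a forcing pair is clearly not limited. The key fact is that this is the only way to fail.

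\begin{lemma}\label{lem:force}
A test $\mu$ into a monoid $M$ has a forcing pair or is limited by $2|M|\cdot2^{9|M|2^{|M|}}$.
\end{lemma}
\begin{proof}
For a nonempty word $v$ over nonempty subsets of $\Gamma$, let $T(v)=\{\mu(w): w|\Gamma=v\}$. Then $T(vv')=T(v)T(v')$. Since $v$ is itself a pair word, $h(v)=(T(v),\mu(v))$ is a morphism into a semigroup of size at most $|M|2^{|M|}$.

Suppose that some $h(v)=(T,p)$ is idempotent and that there is an $m\in T\setminus TpT$. Then (F1) holds because $T(v^K)=T$. If (F2) failed, we would have $w=w_1vw_2$ and
$m=\mu(w_1v)\,p\,\mu(vw_2)\in TpT$. So $(v,m)$ is a forcing pair.

Otherwise $T\subseteq TpT$ for every idempotent $(T,p)$ in the image of $h$. We show that if $v$ has a factorization tree of height $\ell$, then every $m\in T(v)$ is attained with weight at most $2|M|2^\ell$. If $v$ is a letter, shorten the $\Delta$-words before and after it to length less than $|M|$, keeping their values. At a binary node, factor $m$ and add the two weights. At a node $v_1\cdots v_n$ with $n\ge3$ and common idempotent $(T,p)$, write $m=m_1pm_2$ with $m_1,m_2\in T$. By induction attain $m_1$ over $v_1$ and $m_2$ over $v_n$, and leave $v_2\cdots v_{n-1}$ as it is. Simon's theorem now gives the bound. A word with empty $\Gamma$-projection can be shortened to length less than $|M|$.\qed
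\end{proof}

\section{Satisfiability Checking for $\mitl[\B]$}
\begin{theorem}\label{thm:dich}
Let $\B$ be any set of slot modalities.
\begin{enumerate}
\item If $\B$ is tame, then satisfiability of $\mitl[\B]$ is decidable over finite and over infinite words, in elementary time if $\B$ is finite. Every satisfiable formula has a model of bounded variability. The same holds for satisfiability within the language of a given timed automaton.
\item If $\B$ is not tame, then satisfiability is $\Sigma^0_1$-hard over finite words and $\Sigma^1_1$-hard over infinite words. Some formula is satisfiable, but only by infinite words of unbounded variability.
\end{enumerate}
\end{theorem}

We first prove part 1, in three steps.

\hd{1) Flattening.} Let $\varphi$ be given. For each occurrence of a slot modality, introduce fresh propositions $\yes$ and $\no$, and one fresh proposition for each argument. Replace the occurrence by its proposition $\yes$. Assert globally that $\no$ is the negation of $\yes$, and that each argument proposition is equivalent to its flattened argument. This gives an $\mitl$ formula $\varphi'$ over a set $\Sigma'$.

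For each occurrence $\theta_{\bar d}$ and each $n\ge0$ we also impose a \emph{constraint}: the column word obtained by reading row $j$ in slot $n+d_j$ lies in $G_\theta$. The models of $\varphi$ are the projections of those models of $\varphi'$ that meet all constraints. Let $\A$ be a timed automaton for $\varphi'$, intersected with the given automaton if there is one. Let $D$ be the largest absolute value of an offset.

\hd{2) Shrinking the Slots.} Take a word that meets the constraints, with an accepting run of $\A$ and its pins. Fix a slot $n$. Let $\Delta$ consist of $\Sigma'$ and the transitions of $\A$, and let $\Gamma=\Sigma'\times\{i:0<|i|\le2D\}$. Superpose the slots $n-2D,\dots,n+2D$ by phase to get a pair word $W$. An event of slot $n$ contributes its propositions and its transition. A proposition $p$ in slot $n+i$, for $i\neq0$, contributes $(p,i)$.

Each constraint that reads slot $n$ has the form $\iota(W)\in G_\theta$. The rows that read slot $n$ are on side $\Delta$, and the others are on side $\Gamma$. Let $\mu$ be the test formed by all these instances and the following morphism $\eta$. It sends a nonempty word that spells a path of $\A$, together with the letters read, to the end locations and the set of transitions of that path. It sends the empty word to $1$, and all other words to $0$.

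As $\B$ is tame, $\mu$ is limited by the number in Lemma~\ref{lem:force}. This number is at most some $b$ that is computable from $\varphi$ and $\A$ and is independent of $n$. Consider the factor $w$ of $W$ whose phases lie strictly between two consecutive pins in $[n,n+1]$. Replace it by a $w'$ of weight at most $b$ with the same $\Gamma$-projection and the same value. We can realize $w'$ by changing only the events of slot $n$ in this gap, since the phases of the other slots can be kept and the new events placed among them. All constraints are preserved. By Lemma~\ref{lem:pins} we still have a run, and it uses the same set of transitions in every slot.

Do this for every gap of slot $n$, for $n=0,1,2,\dots$ in turn. Each slot is changed at one stage only, and each constraint reads finitely many slots. So the limit word meets all constraints and is accepted by $\A$. Nonempty slots stay nonempty, so an infinite word stays infinite. The variability is at most $V=(b+1)(q(c+2)+1)$, with $q$ and $c$ as in Lemma~\ref{lem:pins}.

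\hd{3) Deciding Bounded Satisfiability.} On words of variability at most $V$, a timed automaton can check the constraints. It marks slot boundaries by silent transitions and keeps one clock for each event of the last $2D+1$ slots. At each event it compares these clocks with integers, which tells it how the new phase is ordered among the stored ones. Its locations record the resulting column words. Intersect this automaton with $\A$ and test emptiness. For finite $\B$, every construction is elementary. This proves part 1.

\medskip
For part 2, Lemma~\ref{lem:force} gives a test $\mu$ with a forcing pair $(v,m)$. We use it to simulate a Turing machine, in four steps.

\hd{1) Frames.} For each instance in $\mu$, fix finitely many contexts $(\alpha,\beta)$ such that $\mu_\theta(u)$ is determined by which of the words $\alpha u\beta$ lie in $G_\theta$. Let $L$ bound the lengths of all these $\alpha$ and $\beta$. In $\ltl$ we require the word to be a sequence of blocks. A block consists of events marked $f_0,\dots,f_L$, then \emph{payload} events, then events marked $f_{L+1},\dots,f_{2L+1}$. The propositions $f_i$ occur nowhere else. We add
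\[
\glob\bigl(f_i\wedge\fut f_i\ \to\ \neg\fut_{(0,1)}f_i\wedge\fut_{(0,1]}f_i\bigr)\qquad(0\le i\le2L+1).
\]
If there are at least two blocks, then the blocks are the slots, and each $f_i$ has the same phase in all of them. Using auxiliary propositions for automaton runs, $\ltl$ can impose any regular condition on a block. It can also impose any Boolean combination of such conditions on two adjacent blocks.

\hd{2) Expressing the Test.} Take copies of $\Gamma$ and $\Delta$ among the payload propositions. For adjacent slots $n,n'$, in either order, let $w(n,n')$ be the pair word that superposes the $\Gamma$-events of slot $n$ and the $\Delta$-events of slot $n'$. We claim that ``$\mu(w(n,n'))=m$'' can be expressed.

The value of $\eta$ is a regular property of slot $n'$. Now take an instance $\iota$ of $\theta$ and a context $(\alpha,\beta)$. For each variable $X$, let $\varphi_X$ be the disjunction of the propositions that $\iota$ assigns to $X$, the $f_i$ with $X\in\alpha_i$, and the $f_{L+i}$ with $X\in\beta_i$. Choose offsets in $\{-1,0,1\}$ so that the rows on side $\Gamma$ read slot $n$ and the others read slot $n'$. With the arguments $\varphi_X$, the column word that is read is $\alpha\,\iota(w(n,n'))\,\beta$. It lies in $G_\theta$ iff every event of the slot read by row 0 satisfies
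\[
\bigl(\varphi_\yes\to\theta_{\bar d}(\bar\varphi)\bigr)\wedge\bigl(\varphi_\no\to\neg\theta_{\bar d}(\bar\varphi)\bigr).
\]
A Boolean combination of these conditions proves the claim.

\hd{3) Copying a Word.} Divide each payload into \emph{cells}, each beginning with a marker event. The marker carries an input letter and an output letter from a finite alphabet $C$, except that the last cell has no input letter. So slot $n$ has words $\mathit{in}(n)$ and $\mathit{out}(n)$. We require adjacent letters of each of these words to differ.

For each $a\in C$ take fresh copies $\Gamma_a,\Delta_a$ and require the following.
\begin{itemize}
\item The $\Gamma_a$-projection of a cell is $v$ if its output letter is $a$, and is empty otherwise.
\item Propositions of $\Delta_a$ occur only in cells with input letter $a$.
\item If $a$ occurs in $\mathit{out}(n)$ and there is a next block, then $\mu(w(n,n+1))=m$ for these copies.
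\end{itemize}
By (F2), every cell of slot $n$ with output $a$ has a $\Delta_a$-event of slot $n+1$ within its range of phases. Map the cell to the cell that contains such an event. This map is monotone and sends output letters to equal input letters. As adjacent letters differ, it is injective. So $\mathit{out}(n)$ is a subsequence of $\mathit{in}(n+1)$. With further fresh copies, impose the same requirements with input and output, and slots $n$ and $n+1$, exchanged. Together they give $\mathit{out}(n)=\mathit{in}(n+1)$.

Conversely, suppose that we are given labels with $\mathit{out}(n)=\mathit{in}(n+1)$ for all $n$. Choose phases $t_1<t_2<\dots$ between those of $f_L$ and $f_{L+1}$. In every slot, put the $j$th marker at phase $t_j$. If $a$ occurs $K\ge1$ times in $\mathit{out}(n)$, then (F1) gives a pair word $w_1\cdots w_K$ of value $m$ with each $w_i|\Gamma=v$. If the $i$th occurrence is in cell $j$, lay out $w_i$ on phases in $(t_j,t_{j+1})$, with its $\Gamma_a$-part in slot $n$ and its $\Delta_a$-part in slot $n+1$. Treat the other direction likewise. Different copies use different propositions, so all requirements hold.

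\hd{4) The Machine.} Encode the configurations of a nondeterministic Turing machine as words that grow by one blank at each step. Tag each letter with the parity of its position. That $\mathit{out}(n)$ is a successor of $\mathit{in}(n)$ is then a regular condition on slot $n$. Require this, and require $\mathit{in}(0)$ to be the initial configuration. By step 3, the models describe exactly the computations of the machine.

Over finite words we ask for a halting state, which is $\Sigma^0_1$-hard. Over infinite words we ask for infinitely many visits to a given state, which is $\Sigma^1_1$-hard \cite{Har86}. In an infinite model, slot $n$ has at least $n$ cells, so the variability is unbounded. This completes the proof of Theorem~\ref{thm:dich}.\qed

\section{The Largest Decidable Non-Punctual Logic}
Tameness quantifies over infinitely many tests, and a test may mix different modalities. For non-punctual modalities we now reduce it to a finite check on each modality separately.

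\begin{theorem}\label{thm:largest}
Every set of drift-blind modalities is tame. A set $\B$ of non-punctual modalities is tame if and only if all its members are drift-blind. Hence the drift-blind non-punctual modalities give the largest decidable logic $\mitl[\B]$ with $\B$ non-punctual.
\end{theorem}

We begin with the first statement. Suppose that a test $\mu$ built from drift-blind modalities has a forcing pair $(v,m)$. By (F1) take $w=w_1\cdots w_K$ of value $m$, with each $w_i|\Gamma=v$ and with $K$ larger than the monoid. Two of the prefixes $w_1\cdots w_i$ have the same value. So $w=xuy$ with $\mu(xu)=\mu(x)$ and $u|\Gamma\in v^+$. Put
\[
z=\bigl(u^N\,(u|\Gamma)^N\,(u|\Delta)^N\,u^N\bigr)^N .
\]
For an instance $\iota$ whose rows on side $\Gamma$ form the set $S$, we have $\iota(u|\Gamma)=\iota(u)|S$ and $\iota(u|\Delta)=\iota(u)|\bar S$. So $z$ and $u^N$ have the same value in this instance, by (\ref{eq:id}). They also have the same value under $\eta$. Thus $\mu(xzy)=m$. The $\Gamma$-projection of $xzy$ is a power of $v$, and one of its copies of $v$ is free of $\Delta$. This contradicts (F2), so the test is limited by Lemma~\ref{lem:force}.

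The converse follows from the next lemma, applied to $u^N$ and $z=(u|S)^N(u|\bar S)^N$. It suffices to consider plain $u$, because splitting letters into their rows changes none of the three values in (\ref{eq:id}).

\begin{lemma}\label{lem:loops}
Let $\theta$ be non-punctual and let $\{\theta\}$ be tame. Let $u,z$ be plain words with $e=\mu_\theta(u)$ idempotent, and let $S$ be a set of rows. If $z|S$ is a power of $u|S$ and $z|\bar S$ is a power of $u|\bar S$, then $(e\,\mu_\theta(z)\,e)^\omega=e$.
\end{lemma}
\begin{proof}
Let $M$ be the syntactic monoid. Call the letters of rows in $S$ \emph{$a$-letters}, and the others \emph{$b$-letters}. If $u$ lacks one kind, then $z$ is a power of $u$. So assume that both kinds occur.

A \emph{loop} is a plain word whose two projections are powers of $u|S$ and $u|\bar S$, possibly with different exponents. A \emph{path} is a plain word whose projections are prefixes of such powers. A loop $y$ is \emph{good} if $e\in Me\mu_\theta(y)eM$, that is, if $(e\mu_\theta(y)e)^\omega=e$. We show that every path is a prefix of a good loop. For the path $zu$ this gives $e\in Me\mu_\theta(z)eM$, which proves the lemma.

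The empty path is a good loop. Suppose that $y$ is a prefix of a good loop $\tilde y$. By symmetry it suffices to treat the path $ya$ with $a$ an $a$-letter. The loop $w=(u\tilde yu)^N$ has value $e$ and has the form
\[
w=u\,y\,b_1\cdots b_j\,a\,y',
\]
where the $b_i$ are $b$-letters. If $j=0$, then $yay'$ is a good loop. So let $j\ge1$. We use tameness to move $a$ ahead of $b_1\cdots b_j$.

\hd{1) A test.} Put $D=j+1$ and $n=D(|w|+1)$. Let $\Gamma=\{\gamma_0,\dots,\gamma_{n-1}\}$ and $\Delta=\{\delta_0,\dots,\delta_{n-1}\}$. Writing singletons without braces, let $r=\gamma_0\delta_0\cdots\gamma_{n-1}\delta_{n-1}$. Let $\mu$ consist of \emph{all} instances of $\theta$ over $\Gamma,\Delta$, and of a morphism $\eta$ that recognizes $(\delta_0\cdots\delta_{n-1})^*$.

This test is limited. So for large $K$ there is a word with the same value and $\Gamma$-projection as $r^K$ and with weight at most $Kn-D$. Let $P$ be this word preceded by $r$. Then $\mu(P)=\mu(r^{K+1})$, and $P|\Delta$ is a power of $\delta_0\cdots\delta_{n-1}$.

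\hd{2) The first drift.} Number the occurrences of $\gamma$'s in $P$ by $0,1,2,\dots$, and the occurrences of $\delta$'s likewise. Occurrence number $i$ has subscript $i\bmod n$. Take the shortest prefix $P_0$ of $P$ in which one side leads the other by $D$ occurrences. It exists, and it extends the initial $r$. Assume that $\Gamma$ leads. Otherwise exchange $\gamma$ and $\delta$ in what follows, which is possible as $\mu$ contains all instances.

The last letter of $P_0$ is a single $\gamma$, with some number $i\ge n$. The $\delta$'s in $P_0$ are those with numbers at most $i-D$. By minimality of $P_0$:
\begin{quote}
$(*)$\quad An occurrence in $P_0$ with number $l$ comes strictly after all occurrences, of either side, with numbers at most $l-D$.
\end{quote}

\hd{3) An instance that sees the drift.} Attach the letters of $w$ to numbers as follows. With $\ell=|uy|$, the letters of $uy$ go to $i-D\ell,\dots,i-2D,i-D$. The letters $b_1,\dots,b_j$ go to $i-j,\dots,i-1$. The letter $a$ goes to $i$, and the letters of $y'$ go to $i+1,i+2,\dots$. Repeat this pattern with period $n$. By the choice of $n$, successive copies are at least $D$ apart.

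An $a$-letter attached to $l$ labels $\gamma_{l\bmod n}$, and a $b$-letter labels $\delta_{l\bmod n}$. This defines an instance $\iota$ with the rows of $S$ on side $\Gamma$: each variable is assigned the propositions whose labels contain it.

The word $r$ visits the numbers in increasing order. So $\iota(r)=w_2w_1$ for a factorization $w=w_1w_2$. On the other hand, $(*)$ shows that $P$ reads the widely spaced letters of $uy$ in order, after all labels with smaller numbers. It then reads $a$, since $b_1,\dots,b_j$ and all later labels lie outside $P_0$. Hence $\iota(P)=s\,uya\,t$, where $s$ consists of the labels with numbers below $i-D\ell$.

A letter of $s$ or $t$ may be the union of an $a$-letter and a $b$-letter. As $\theta$ is non-punctual, we can split such letters without changing values or projections. Then $w_1s$ and $w_1\iota(P)w_2$ are loops, and so $yatw_2$ is a loop. Finally,
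\[
e=\mu_\theta(w^{K+2})=\mu_\theta\bigl(w_1\,\iota(P)\,w_2\bigr)=\mu_\theta(w_1s)\;e\;\mu_\theta(yatw_2).
\]
Multiplying by $e$ on the right shows that $yatw_2$ is good.\qed
\end{proof}

\section{From Decidable Logics to Timed Automata}
\begin{theorem}\label{thm:ta}
Let $\B$ be a set of first-order non-punctual modalities. Then $\mitl[\B]$ is decidable if and only if the models of each of its formulae are accepted by a timed automaton with silent transitions.
\end{theorem}

The proof gives each word of $G_\theta$ a certificate that compares only boundedly many phases. For a column word $w$, let $\nu(w)$ record, for each row $j$, the value $\mu_\theta(w|j)$ and whether $w|j$ is empty. This is a morphism into a finite monoid, and it ignores how the rows are interleaved.

\begin{lemma}\label{lem:pieces}
Let $\theta$ be first-order and non-punctual, with $\{\theta\}$ tame. There is an $R$ such that every nonempty plain word has a factorization $w=w_1\cdots w_r$ with $r\le R$ and with the following property. Whenever $w'_1,\dots,w'_r$ are plain and $\nu(w'_i)=\nu(w_i)$ for all $i$, we have $\mu_\theta(w'_1\cdots w'_r)=\mu_\theta(w)$.
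\end{lemma}
\begin{proof}
The syntactic monoid is aperiodic, so the conclusion of Lemma~\ref{lem:loops} becomes $e\mu_\theta(z)e=e$. Let $u$ be plain with $e=\mu_\theta(u)$ idempotent. We extend this conclusion twice.

First, it holds for every plain $z$ with the same row projections as $u$. By moving one row at a time, both $u$ and $z$ can be turned into $\hat u=(u|0)\cdots(u|k)$. So they are linked by a chain of words in which consecutive words $y,y'$ differ only in the placement of one row $j$. If $e\mu_\theta(y)e=e$, then Lemma~\ref{lem:loops}, applied to $uyu$, $uy'u$ and $S=\{j\}$, gives $e\mu_\theta(y')e=e$.

Second, it holds for every plain $z$ with $\nu(z)=\nu(u)$. Put $\hat z=(z|0)\cdots(z|k)$. Then $\mu_\theta(\hat z)=\mu_\theta(\hat u)$, so $u\hat zu$ has value $e$ by the first extension. Now apply the first extension to $u\hat zu$ and $uzu$.

We prove the lemma by induction on a factorization tree for $(\mu_\theta,\nu)$, using at most $3^\ell$ factors at height $\ell$. A letter is a single factor. At a binary node, concatenate the two factorizations. At an idempotent node $u_1\cdots u_n$, use the factorizations of $u_1$ and $u_n$, and make $u_2\cdots u_{n-1}$ a single factor. The second extension, with $u=u_1$, shows that this works.\qed
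\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:ta}.} Suppose that $\mitl[\B]$ is decidable, so that $\B$ is tame. Flatten a formula as before. It suffices to check the constraints by a timed automaton, now without any bound on variability.

Given a column word and a set of chosen phases, its \emph{signature} lists the $\nu$-values at these phases and on the intervals that they delimit. Call a signature \emph{sound} if every column word that has it lies in $G_\theta$. Every word of $G_\theta$ has a sound signature with at most $R$ phases. To see this, split its letters into rows, apply Lemma~\ref{lem:pieces}, and choose the phases at which the factors begin. Any word with the same signature splits into factors with the same $\nu$-values.

For each constraint the automaton guesses at most $R$ phases in the earliest slot that the constraint reads. It resets a clock at each of them, silently if there is no event there. In later slots, these phases recur when the clocks have integer values. The automaton computes the signature row by row and checks that it is one of the finitely many sound ones. Boundedly many constraints are active at any time, so finitely many clocks and locations suffice.

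Conversely, suppose that every formula has a timed automaton. A timed automaton with a nonempty language accepts a word of bounded variability: regard silent transitions as events, and shorten each path between pins by Lemma~\ref{lem:pins}. So the second case of Theorem~\ref{thm:dich} is excluded.\qed

\medskip
Both hypotheses of Theorem~\ref{thm:ta} are needed. $\mathsf{Clash}$ is first-order, $\mathsf{Parity}$ is non-punctual, and both give decidable logics by Theorems~\ref{thm:ex}--\ref{thm:largest}. Yet no timed automaton accepts the models of $\glob\neg\mathsf{Clash}_1(a;a)$, or those of $\glob\,\mathsf{Parity}_1(a;b)$. Take a model in which the relevant events lie in two consecutive slots and alternate in phase many times. By Lemma~\ref{lem:pins}, one of them can be moved onto or past the phase of its neighbour without affecting acceptance. This falsifies the first or the second formula, respectively. The first formula says that no two $a$'s are exactly one unit apart, which is Alur and Dill's example for the failure of complementation \cite{AD94}.

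\section{Conclusion}
We classified the extensions of $\mitl$ by MSO-definable slot modalities. Each is either decidable because of bounded variability, or able to simulate Turing machines. For non-punctual modalities one identity separates the two cases, so the generalization of non-punctuality has a definite end point in this setting. In the first-order case, that end point is exactly the reach of timed automata.

Two questions remain. For punctual modalities, drift-blindness is sufficient for decidability, but we do not know whether tameness is decidable or is preserved by unions. We also leave open whether the dichotomy persists when each modality comes with fixed offsets.

\end{document}
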